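# Convergence to sharp fronts in the porous medium equation with delayed birth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of compactly supported solutions of $u_t=\Delta u^m-d(u)+b(u(t-r,x))$ with monotone birth function, for every $m>1$, every delay and every dimension, without symmetry assumptions. The free boundary lies at $ct-\frac{(N-1)\mu}{c}\log t+s(x/|x|)+o(1)$, and the solution converges uniformly to the sharp travelling wave attached to it. The rate is exponential for $N=1$ and algebraic for $N\ge2$. For non-radial data this is new even without delay. We also disprove the conjecture of Xu, Ji, Mei and Yin that the sharp wave remains unique for unimodal birth functions.

## 1. Introduction

Let $m>1$, $r\ge0$ and $N\ge1$. We study
$$u_t=\Delta u^m-d(u)+b(u(t-r,x))\quad (t>0,\ x\in\mathbb R^N),\qquad u=u_0\ \text{ on }[-r,0]\times\mathbb R^N. \tag{1.1}$$
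Except in Theorem 3 we assume:

**(H)** $b,d\in C^2([0,\infty))$ are nondecreasing, $b(0)=d(0)=0$, $b>d$ on $(0,K)$, $b<d$ on $(K,\infty)$, $b'(0)>d'(0)$ and $b'(K)<d'(K)$.

Above $K$ only local Lipschitz continuity of $b',d'$ is used. So if $u_0\le K$, it suffices to assume (H) on $[0,K]$ and extend $b,d$ affinely. This covers Nicholson's model $b=pue^{-au}$, $d=\delta u$ for $1<p/\delta\le e$. Another example is $b=u$, $d=u^2$, which for $r=0$ is the porous Fisher–KPP equation.

Our starting point is the following result of Xu, Ji, Mei and Yin ([16]; see also [18, Theorem 1.1]).

**Theorem A.** *There are a unique $c>0$ and a unique continuous nonincreasing $U$, with $U(-\infty)=K$, $U>0$ on $(-\infty,0)$ and $U=0$ on $[0,\infty)$, such that in the sense of distributions*
$$(U^m)''+cU'-d(U)+b(U(z+h))=0,\qquad h:=cr. \tag{1.2}$$

The main question about this sharp wave is whether it describes actual invasions. To our knowledge, the best previous results are as follows.

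* **With delay.** In [18] it is shown that $c$ is the spreading speed, which locates the front up to $o(t)$. Stability is known for smooth non-critical waves [9]. Convergence to the sharp wave was not known, even for $N=1$.
* **Without delay, $N=1$.** Convergence is proved in [2, 6, 8]. Almost exponential rates are obtained in [19] for a Burgers–Fisher–KPP model.
* **Without delay, $N\ge2$.** For the reaction $u-u^2$, Du, Quirós and Zhou [6] proved convergence of *radial* solutions, with a logarithmic shift. For non-radial data they located the free boundary up to $O(1)$. The dynamics beyond the shift was left undetermined, as noted in [12]. For linear diffusion, direction-dependent limiting shifts are established in [12, 13].

Write $\hat x=x/|x|$.

**Theorem 1.** *Assume (H), and fix $0<\beta\le\frac12$ with $\beta<\frac1{m-1}$. There is $\mu\in(0,mK^{m-1}]$, depending only on $m,r,b,d$, such that the following holds with*
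$$R(t)=ct-\frac{(N-1)\mu}{c}\log t.$$
*Let $u_0\ge0$ be continuous and compactly supported, with $u_0(0,\cdot)\not\equiv0$. Then there are a Lipschitz function $s:\mathbb S^{N-1}\to\mathbb R$ and constants $C,\omega'>0$ such that, for all large $t$ and all $x\neq0$,*
$$(1-\varepsilon_t)\,U\big(|x|-R(t)-s(\hat x)+\varepsilon_t\big)\le u(t,x)\le(1+\varepsilon_t)\,U\big(|x|-R(t)-s(\hat x)-\varepsilon_t\big). \tag{1.3}$$
*Here $\varepsilon_t=Ce^{-\omega't}$ if $N=1$, and $\varepsilon_t=Ct^{-\beta}$ if $N\ge2$.*

*In particular, $u-U(|x|-R(t)-s(\hat x))\to0$ uniformly. For large $t$ the positivity set is $\{|x|<\Gamma(t,\hat x)\}$, where $\Gamma(t,\cdot)$ is Lipschitz and*
$$|\Gamma(t,\theta)-R(t)-s(\theta)|\le\varepsilon_t.$$
*Modulo constants, the functions $s$ that occur are dense in $C(\mathbb S^{N-1})$.*

The last assertion shows that for $N\ge2$ solutions need not become radial about any point. Formula (3.6) gives $\mu$.

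**Theorem 2.** *Assume (H) and $N=1$. Let $u_0\ge0$ be bounded and continuous, vanish for large $x$, and satisfy $\liminf_{x\to-\infty}u_0(0,x)>0$. Then (1.3) holds, with exponentially small $\varepsilon_t$, when $|x|-R(t)-s(\hat x)$ is replaced by $x-ct-s$ for some $s\in\mathbb R$.*

In [17], the same authors consider *unimodal* birth functions. These are functions $b\in C^1(\mathbb R_+;\mathbb R_+)$ whose only positive local extremum is a global maximum, with
$$b(0)=0,\quad b(K)=d(K),\quad b'(0)>d'(0),\quad b'(K)<d'(K),\quad d(u)<b(u)\le b'(0)u\ \text{ on }(0,K).$$
They prove that a *sharp semi-wavefront* exists. This is a bounded solution $\phi(x+ct)$ with $\phi=0$ on $(-\infty,0]$, $\phi>0$ on $(0,\infty)$ and $\liminf_{+\infty}\phi>0$, which either is increasing or increases until it exceeds $K$. They conjecture [17, §2 of the arXiv version] that the sharp wave is unique and that its speed is the minimal wave speed.

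**Theorem 3.** *Let $m>1$, $r>0$ and $d(u)=u$. There is a smooth unimodal $b$ for which (1.1) has two sharp semi-wavefronts with different speeds.*

Thus both parts of the conjecture fail. The birth function is specially constructed, and we do not decide uniqueness for Nicholson's function with $p/\delta>e$.

**Method.** We write barriers as $U(Z(t,x))$. The equation for the phase $Z$ has bounded local coefficients up to the free boundary, and the delay enters it as a jump term. The solvability condition for this operator determines $\mu$. A Harnack inequality and a barrier at the free boundary then contract, along each ray, the gap between two waves that enclose the solution.

We borrow the sub- and supersolution idea of Fife and McLeod [7], in the multiplicative form of [2, 6, 8], and the reflection argument of [1, 10]. The contraction is in the spirit of Chen's squeezing method [3] and De Silva's Harnack inequality for free boundaries [4].

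## 2. Preliminaries

Solutions are bounded continuous weak solutions with $\nabla u^m\in L^2_{\rm loc}$. On time intervals of length $r$, (1.1) is a porous medium equation with a given source. We use the following standard facts [5, 11, 15, 18]: existence, uniqueness, finite propagation, local equicontinuity of bounded families, and comparison in $\mathbb R^N$ and in bounded cylinders. Comparison applies to (1.1) because $b$ is nondecreasing.

Put $\gamma=1/(m-1)$. Let $u_0$ be as in Theorem 1, supported in $\{|x|<R_0\}$.

**Lemma 2.1.** *We have $\limsup_{t\to\infty}\sup_x u\le K$, and $u(t,\cdot)\to K$ locally uniformly.*

*Proof.* Solutions of $y'=-d(y)+b(y(t-r))$ with positive constant history are monotone and tend to $K$. This gives the first claim.

Choose a ball $\overline{B_\rho(x_0)}$ on which $u_0(0,\cdot)>0$, and let $v=\epsilon(\rho^2-|x-x_0|^2)_+^\gamma$. Then $\Delta v^m\ge-2N(\gamma+1)\epsilon^{m-1}v$. Hence $e^{-Ct}v$ is a subsolution of $u_t=\Delta u^m-d(u)$ for large $C$. After reducing $\epsilon$ we therefore have $u\ge v$ for $0\le t\le r$, and also $\Delta v^m+(b-d)(v)>0$ on $\{v>0\}$.

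The solution with history $v$ increases, locally uniformly, to a steady state $W$ with $v\le W\le K$. Since $W^m$ is superharmonic, $W>0$. No translate of $v$ can touch $W$ from below, so sliding $v$ gives $W\ge\max v$ everywhere. Comparison with the delay ODE yields $W\equiv K$. ∎

**Lemma 2.2.** *If $\theta,\theta'\in\mathbb S^{N-1}$, $\rho\ge2R_0$ and $\rho'\ge\rho+2R_0|\theta-\theta'|$, then $u(t,\rho\theta)\ge u(t,\rho'\theta')$.*

*Proof.* We may assume $\rho'>\rho$. The hyperplane bisecting the two points has distance from the origin at least
$$\frac{\rho'^2-\rho^2}{2(\rho'-\rho+\rho|\theta-\theta'|)}\ge R_0.$$
On the side containing the origin, $u$ and its reflection have ordered histories and equal boundary values. Apply comparison. ∎

## 3. The profile and the curvature corrector

Let $B=b\circ U$. On $(-\infty,0)$ define
$$a=mU^{m-1},\qquad g=\frac{(U^m)''}{U'},\qquad j=c+2g,\qquad k(z)=\frac{B'(z+h)}{U'(z)}\ge0.$$
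If $r=0$, set $k=0$ instead. Write $a_\infty=mK^{m-1}$.

We need an elementary fact.

**(R)** *If $v\ge0$ and $v''\le C(|v'|+v)$ on $(-\infty,z_0]$, then $v'\le C'v$ there, and $|v'|\le C'v$ on $(-\infty,z_0-1]$, where $C'=C'(C)$.*

Indeed, $w=v'/(v+\epsilon)$ satisfies $w'\le C(1+|w|)-w^2$. A large positive value of $w$ forces blow-up to the left. A large negative value forces blow-up within distance $1$ to the right.

**Lemma 3.1.** *We have $U'<0$ on $(-\infty,0)$. As $z\uparrow0$,*
$$a\asymp|z|,\qquad U\asymp|z|^\gamma,\qquad |U'|\asymp|z|^{\gamma-1},\qquad |U''|\le C|z|^{\gamma-2},\qquad g\to-c.$$
*As $z\to-\infty$, $U''/U'$ tends to a constant $\lambda>0$.*

*Proof.* Integrating (1.2) and using monotonicity gives $(U^m)'=-cU(1+O(z))$ near $0$. Hence $a'\to-(m-1)c$, which gives the first three estimates. The other two follow from
$$g+c=\frac{d(U)-B(z+h)}{U'},\qquad aU''=(g-a')U'.$$

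The function $V=-(U^m)'\ge0$ satisfies
$$aV''+cV'-\big(d'(U)+ca'/a\big)V=aB'(z+h)\le0. \tag{3.1}$$
So $V>0$ by the strong maximum principle. Since $V$ is integrable and $V'\le C$ by (1.2), both $V$ and $a'$ tend to $0$ at $-\infty$. By (R), $V'/V$ is bounded near $-\infty$.

Let $\nu$ be the lower or upper limit of $V'/V$ at $-\infty$, attained along $z_n$. A subsequence of $V(z_n+\cdot)/V(z_n)$ converges in $C^2_{\rm loc}$ to a solution of
$$a_\infty W''+cW'-d'(K)W+b'(K)W(\cdot+h)=0.$$
The function $W'-\nu W$ solves the same equation, has one sign, and vanishes at $0$. It therefore vanishes identically. Thus $W=e^{\nu z}$ and
$$a_\infty\nu^2+c\nu-d'(K)+b'(K)e^{\nu h}=0.$$
The left side is convex in $\nu$ and negative at $0$. It has one positive root $\lambda$ and one negative root.

Suppose $\nu<0$. Then $V$ decreases on $[z_n,z_n+h+1]$ for large $n$. Its maximum over $(-\infty,z_n+h+1]$ is attained at some $y_n\le z_n$, and $V(y_n+h)\le V(y_n)$. At $y_n$, (3.1) gives $d'(K)\le b'(K)+o(1)$, a contradiction. Hence $U''/U'=V'/V-a'/a\to\lambda$. ∎

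It follows that $g$ is bounded, $j(0^-)=-c$ and $j(-\infty)>0$. The function $k$ is locally integrable, is bounded near $-\infty$, and vanishes on $(-h,0)$. Moreover,
$$K-U+|U'|\le Ce^{\lambda z/2}\ \ (z\le-1),\qquad |zU'|\le CU\ \ (z<0),\qquad U\le C_L|U'|\ \ (-L\le z<0). \tag{3.2}$$

Write $\bar w(t,x)=w(t-r,x)$ and $\mathcal N[w]=w_t-\Delta w^m+d(w)-b(\bar w)$. For a phase $Z(t,x)$, equation (1.2) gives on $\{Z<0\}$
$$\Delta U(Z)^m=U'(Z)\big(g|\nabla Z|^2+a\Delta Z\big), \tag{3.3}$$
$$\mathcal N[U(Z)]=|U'(Z)|\,\mathcal P[Z]+B(Z+h)-B(\bar Z), \tag{3.4}$$
where
$$\mathcal P[Z]=-(Z_t+c)+g(|\nabla Z|^2-1)+a\Delta Z$$
and $a,g$ are evaluated at $Z$. Linearizing leads to the operator
$$\mathcal L\chi=a\chi''+j\chi'+k\,\big(\chi(z+h)-\chi(z)\big).$$

**Lemma 3.2.** *There are $\mu\in(0,a_\infty]$ and $\chi\in W^{2,1}_{\rm loc}(-\infty,0)$ with $\chi(0^-)=0$, $|\chi'|\le C$, $|a\chi''|\le C(1+k)$ and*
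$$\mathcal L\chi=\mu(1+rk)-a. \tag{3.5}$$

*Proof.* Let $I(z)=\exp\int_{-1}^z j/a$. Then $I(0^-)=0$, and $I/a\le-2I'/c$ near $0$. For $f=a$ and $f=1+rk$, consider the Volterra equation
$$p(z)=\frac1{I(z)}\int_z^0\frac{I(y)}{a(y)}\Big(f(y)+k(y)\int_y^{y+h}p\Big)dy.$$
It has a unique solution $p_f$ that is bounded on bounded sets. This solution is positive and depends linearly and monotonically on $f$. Its primitives solve $\mathcal L\chi=-f$. Put
$$\mu_n=\frac{p_a(-n)}{p_{1+rk}(-n)}\in(0,a_\infty],\qquad \mu=\lim\mu_n, \tag{3.6}$$
with the limit taken along a subsequence. (Theorem 1 determines $\mu$ uniquely, so in the end the whole sequence converges.)

Let $\chi_n=-\int_z^0(p_a-\mu_np_{1+rk})$. Then $\chi_n'(-n)=0$, and $\chi_n$ converges locally to a solution $\chi$ of (3.5). It remains to control $\chi$ at $-\infty$.

Choose $z_*<-h$ so that, on $(-\infty,z_*]$, $j$ has a positive lower bound and $k$ is bounded. For $z_0\le z_*$ put
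$$v_n(z)=\max_{[z_0,z_0+h]}\chi_n+C_*(z_0+h-z)-\chi_n(z).$$
For a large $C_*$, independent of $n$ and $z_0$, we have $\mathcal Lv_n<0$ on $[-n,z_0]$. Also $v_n'(-n)<0$, and $v_n\ge0$ on $[z_0,z_0+h]$. So $v_n$ cannot have a negative minimum on $[-n,z_0+h]$. The same argument applies to $-\chi_n$. In the limit, the functions
$$v^\pm(z)=\max_{[z_0,z_0+h]}(\pm\chi)+C_*(z_0+h-z)\mp\chi(z)$$
satisfy $v^\pm\ge0$ for $z\le z_0+h$ and $\mathcal Lv^\pm\le0$ for $z\le z_0$. In particular $\chi$ grows at most linearly.

Suppose $h>0$, and let $O(z_0)$ be the oscillation of $\chi$ on $[z_0,z_0+h]$. By (R), $v^\pm\ge\theta_* v^\pm(z_0)$ on $[z_0-h,z_0]$, for a fixed $\theta_*\in(0,1)$. Since $v^+(z_0)+v^-(z_0)\ge O(z_0)$, we obtain
$$O(z_0-h)\le(1-\theta_*)O(z_0)+4C_*h.$$
Thus $O$ is bounded.

For every $h\ge0$ it follows that $a\chi''+j\chi'$ is bounded on $(-\infty,z_*]$. A sufficiently large value of $|\chi'|$ there would grow exponentially to the left, contradicting linear growth. So $\chi'$ is bounded, and (3.5) gives the bound on $a\chi''$.

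Finally, if $\mu=0$, then $\chi'=p_a>0$ and (3.5) gives $\chi''\le-1$ on $(-\infty,z_*]$. This contradicts the boundedness of $\chi'$. ∎

When $r>0$, the derivative $B'(z+h)$ can be singular at $z=-h$. We compensate for this with a second corrector. Let $\gamma_0=\min\{1,\gamma\}>\beta$ and
$$H(z)=|z+h|^{\gamma_0-1-\beta}\,\mathbf 1_{\{|z+h|<h/2\}}\in L^1.$$
Then $k\le C(1+H)$. For small $|\delta|$ and almost every $z<0$,
$$|B(z+h+\delta)-B(z+h)-\delta B'(z+h)|\le C|\delta|^{1+\beta}(1+H(z))\,|U'(z)|. \tag{3.7}$$

To see this, put $y=z+h$. For $y\ge h/2$ the left side vanishes. For $y\le-h/2$, use Taylor's formula and the boundedness of $U''/U'$. For $|y|<h/2$, Lemma 3.1 bounds the left side by $C\delta^2|y|^{\gamma_0-2}$ if $|y|\ge2|\delta|$, and by $C|\delta|^{\gamma_0}+C|\delta||y|^{\gamma_0-1}$ otherwise. Both bounds are at most $C|\delta|^{1+\beta}H$.

Take the second primitive of $H/a$ that vanishes together with its derivative at $-h$, and cut it off in a small neighbourhood of $-h$. This gives $\psi\in C^1_c(-\infty,0)\cap W^{2,1}$ with
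$$a\psi''=H+O(1).$$
By shrinking the neighbourhood we can make $\|\psi'\|_\infty$ as small as we wish. If $r=0$, put $H=\psi=0$. Extend $\chi$ and $\psi$ by zero to $[0,\infty)$.

## 4. Barriers

Fix $0<\omega\le\lambda c/4$ with $\omega+e^{\omega r}b'(K)<d'(K)$. Put
$$\alpha(t)=\frac{N-1}{ct},\qquad E(t)=\begin{cases}e^{-\omega t},&N=1,\\ t^{-\beta},&N\ge2,\end{cases}\qquad F=-E'.$$
Then $R'=c-\mu\alpha$. Call $\sigma\in C^2(\mathbb S^{N-1})$ *$(\Lambda,T)$-admissible* if
$$|\sigma|+|\nabla\sigma|\le\Lambda,\qquad |\Delta_{\mathbb S}\sigma|\le\Lambda\sqrt T.$$
For $N=1$ this just means $|\sigma|\le\Lambda$.

Let $\vartheta$ be a smooth cutoff with $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. Given $M$ and a small function $q(t)$, define $Y$, $Z$ and $w$ for $t\ge T-r$ by
$$Y=\vartheta(|x|)\big(|x|-\sigma(\hat x)\big)-R(t)-M\int_{T-r}^tq,$$
$$Z-\alpha\chi(Z)-q\psi(Z)=Y,\qquad w=(1+q)U(Z). \tag{4.1}$$
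We have $|Z-Y|\le(C\alpha+\|\psi'\|_\infty|q|)|Z|$. Since $|zU'|\le CU$, we can fix $\psi$ so that, for small $q$ and $\alpha$,
$$|w-(1+q)U(Y)|\le\big(\tfrac12|q|+C\alpha\big)U(Y). \tag{4.2}$$

**Lemma 4.1.** *There are $M,q_0>0$, and for every $\Lambda$ there are $A,T_0$, with the following property. Let $T\ge T_0$, let $\sigma$ be $(\Lambda,T)$-admissible, and let $q\in C^1[T-r,\infty)$ satisfy*
$$AF\le|q|\le q_0,\qquad |q'|\le\omega|q|,\qquad M\int_{T-r}^\infty|q|\le1.$$
*Then, for $t>T$, $w$ is a supersolution of (1.1) if $q>0$ and a subsolution if $q<0$.*

*Proof.* We choose $M$ large, then $q_0$ small, then $A$ and $T_0$ large. In particular $M(|q|+\alpha)$ is small. The constants in $O(q)$ do not depend on $M$ or $\Lambda$. We write $o(q)$ for terms that the last choices make an arbitrarily small multiple of $|q|$. Every term bounded by $C_\Lambda F$ is $o(q)$.

Since $Z\ge-2ct$, differentiating (4.1) gives $Z_t=-c+O(\alpha+M|q|)$. Hence
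$$\bar Z=Z+h+O(\alpha+M|q|),\qquad Z\le\bar Z\le Z+2h. \tag{4.3}$$
In particular $w=\bar w=0$ on $\{Z\ge0\}$. Both $w$ and $\nabla w^m$ are continuous, and $w_t$ and $\Delta w^m$ are locally integrable. So it suffices to prove $\mathcal N[w]/q\ge0$ almost everywhere on $\{Z<0\}$.

Write $Q=1+q$, $U=U(Z)$ and $\bar U=U(\bar Z)$. Then $\mathcal N[w]=J+G$, where
$$J=Q\,\mathcal N[U]-(Q^m-Q)\Delta U^m,$$
$$G=q'U+d(QU)-Qd(U)-b(\bar Q\bar U)+Qb(\bar U).$$

*Step 1: the term $G$.* Since $\bar U\le U$, we have $|G|\le C|q|U$. Also
$$G=q'U+q\big(Ud'(U)-d(U)+b(\bar U)\big)-\bar q\,\bar Ub'(\bar U)+O(q^2),$$
and $0<\bar q/q\le e^{\omega r}$. By the choice of $\omega$ and (3.2), there are $L_0,g_0,C>0$, independent of $M$ and $\Lambda$, with
$$G/q\ge g_0\quad(Z\le-L_0),\qquad |G/q|\le C|U'|\quad(-L_0\le Z<0). \tag{4.4}$$

*Step 2: the core.* Define the core to be $\{Z\le-\sqrt t\}$ if $N\ge2$, and $\{|x|\le1\}$ if $N=1$. If $N\ge2$, the derivatives of $Z$ in (3.3) and (3.4) are at most $C_\Lambda\sqrt t$ in the core. If $N=1$, they are bounded there and $Z\le-ct/2$. In both cases (3.2) gives $|J|\le C_\Lambda F$. By (4.4), $\mathcal N[w]/q>0$ in the core.

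*Step 3: outside the core.* If $N\ge2$, then $\big||x|-ct\big|\le C_\Lambda\sqrt t$ here, and so
$$\big||\nabla Y|^2-1\big|+|\Delta Y-\alpha|+|\alpha'|(1+|Z|)\le C_\Lambda t^{-3/2}=o(q).$$
If $N=1$, the left side is zero. Let $S=1-\alpha\chi'(Z)-q\psi'(Z)$. From (4.1),
$$Z_t=\frac{Y_t+\alpha'\chi+q'\psi}{S},\qquad\nabla Z=\frac{\nabla Y}S,\qquad\Delta Z=\frac{\Delta Y}S+\frac{(\alpha\chi''+q\psi'')|\nabla Y|^2}{S^3}.$$
Therefore
$$\begin{aligned}Z_t+c&=\alpha(\mu-c\chi')-Mq+O(q),\\ |\nabla Z|^2-1&=2\alpha\chi'+O(q),\\ a\Delta Z&=\alpha(a+a\chi'')+qH+O(q)+o(q)H.\end{aligned}$$
Put $\Theta=\chi(Z+h)-\chi(Z)-r\mu$, which is bounded. By (3.5),
$$\mathcal P[Z]=-\alpha k\Theta+q(M+H)+O(q)+o(q)H. \tag{4.5}$$

If $r=0$, then $k=0$ and the last two terms of (3.4) cancel. If $r>0$, subtract (4.1) at times $t-r$ and $t$, and use (4.3):
$$\bar Z=Z+h+\alpha\Theta+M\int_{t-r}^tq+O(q).$$
For large $M$, the difference $\bar Z-(Z+h+\alpha\Theta)$ has the sign of $q$. Since $B$ is nonincreasing, replacing $\bar Z$ by $Z+h+\alpha\Theta$ can only decrease $\mathcal N[U]/q$. By (3.7) and $\alpha^{1+\beta}\le CF$,
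$$B(Z+h)-B(Z+h+\alpha\Theta)=|U'|\big(\alpha k\Theta+o(q)(1+H)\big).$$
This cancels the first term of (4.5). In both cases, therefore,
$$\mathcal N[U]/q\ge\tfrac12(M+H)|U'|.$$

By (3.3), $|\Delta U^m|\le C|U'|\big(1+(\alpha+|q|)H\big)$. Hence $J/q\ge\frac M4|U'|$. For large $M$, this and (4.4) finish the proof. ∎

**Proposition 4.2.** *There are $\epsilon_0,C_0>0$, and for every $\Lambda$ there are $C_\Lambda,T_\Lambda$, with the following property. Let $T\ge T_\Lambda$ and $0\le\epsilon\le\epsilon_0$, and let $\sigma$ be $(\Lambda,T)$-admissible. Put $X=|x|-R(t)-\sigma(\hat x)$. If a solution satisfies $u\le(1+\epsilon)U(X)$ for $T-r\le t\le T$, then for all $t\ge T-r$*
$$u\le\big(1+C_0\epsilon e^{-\omega(t-T)}+C_\Lambda E(t)\big)\,U\big(X-C_0\epsilon-C_\Lambda E(T)\big).$$
*Likewise, $u\ge(1-\epsilon)U(X)$ for $T-r\le t\le T$ implies*
$$u\ge\big(1-C_0\epsilon e^{-\omega(t-T)}-C_\Lambda E(t)\big)\,U\big(X+C_0\epsilon+C_\Lambda E(T)\big).$$

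*Proof.* Take
$$q=\pm\big[(2\epsilon+A'E(T))e^{-\omega(t-T)}+AF(t)\big].$$
For $|x|\le1$, both $U(X)$ and $U(Y)$ equal $K+O(E(t))$. Also $\alpha\le CE$. So for large $A'$, (4.2) shows that $u$ and $w$ are ordered on $[T-r,T]$.

The hypotheses of Lemma 4.1 hold if $\epsilon_0$ is small and $T$ is large, so the order persists. Now use (4.2) again, together with $E(T)e^{-\omega(t-T)}+F(t)\le CE(t)$ and $M\int|q|\le C_0\epsilon+C_\Lambda E(T)$. ∎

From now on $u$ is the solution in Theorem 1, and constants may depend on it.

**Corollary 4.3.** *There is $\Lambda_0\ge1$ such that, for large $t$,*
$$(1-CE(t))\,U(|x|-R(t)+\Lambda_0)\le u\le(1+CE(t))\,U(|x|-R(t)-\Lambda_0).$$

*Proof.* We apply Proposition 4.2, with $\sigma=0$ and $\epsilon=\epsilon_0$, to time translates $u(\cdot-T+t_1,\cdot)$.

For the upper bound, use Lemma 2.1 to choose $t_1$ with $u\le(1+\epsilon_0/2)K$ on $[t_1-r,t_1]$. Since the support is bounded, the hypothesis holds for large $T$. For the lower bound, fix $T$ and take $t_1$ large, again using Lemma 2.1.

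A time translation changes $R$ by a bounded amount and $E$ by a bounded factor. ∎

## 5. Contraction along a ray

Fix $\theta_0\in\mathbb S^{N-1}$. No constant below depends on $\theta_0$. Say that $u$ is *$(\zeta_-,\zeta_+,\epsilon)$-trapped* at time $t$ if, for all $\rho\ge0$,
$$(1-\epsilon)U(\rho-R(t)-\zeta_-)\le u(t,\rho\theta_0)\le(1+\epsilon)U(\rho-R(t)-\zeta_+).$$
Although this concerns a single ray, it persists in time.

**Lemma 5.1.** *There are $C_1\ge1$ and $\epsilon_1>0$ such that the following holds for large $T$. Suppose $u$ is $(\zeta_-,\zeta_+,\epsilon)$-trapped on $[T-r,T]$, with $|\zeta_\pm|\le4\Lambda_0$ and $E(T)\le\epsilon\le\epsilon_1$. Then at every time $t\ge T-r$ it is*
$$\Big(\zeta_--C_1\epsilon,\ \zeta_++C_1\epsilon,\ C_1\big(\epsilon e^{-\omega(t-T)}+E(t)\big)\Big)\text{-trapped}.$$

*Proof.* The functions
$$\sigma_\pm(\theta)=\zeta_\pm\pm2R_0\sqrt{|\theta-\theta_0|^2+E(T)^2}$$
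are $(\Lambda,T)$-admissible for a fixed $\Lambda$, because $\beta\le\frac12$. On $[T-r,T]$ we have
$$(1-C\epsilon)U(|x|-R-\sigma_-(\hat x))\le u\le(1+C\epsilon)U(|x|-R-\sigma_+(\hat x)).$$
For $|x|\ge6R_0$ this follows from Lemma 2.2, and for $|x|\le6R_0$ from Corollary 4.3. Apply Proposition 4.2 and restrict to the ray. ∎

For $\kappa>0$, let $\mathbf P(T,\delta)$ be the statement that $u$ is $(\zeta_-,\zeta_+,\kappa\delta)$-trapped on $[T-r,T]$ for some $\zeta_\pm$ with $\zeta_+-\zeta_-\le\delta$.

**Proposition 5.2.** *There are $\kappa,\tau>0$ and $\varrho\in(\frac12,1)$ such that, for large $T$ and $4C_1E(T)/\kappa\le\delta\le2\Lambda_0$,*
$$\mathbf P(T,\delta)\ \Longrightarrow\ \mathbf P(T+\tau,\varrho\delta).$$

*Proof.* By Lemma 3.1 we can fix $0<\ell\le\min\{\frac19,\frac c6\}$, with $8\ell<h$ if $r>0$, such that
$$\tfrac32c+2g+2(N-1)a\le-\tfrac c4\quad\text{on }[-8\ell,0). \tag{5.1}$$
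We shall choose, in this order, a large $L\ge2\Lambda_0+4$, a small $\nu$, a small $\kappa$ and a large $\tau$.

Put $\epsilon=\kappa\delta$. We may assume $\zeta_+-\zeta_-=\delta$. Comparing supports with Corollary 4.3 gives $|\zeta_\pm|\le3\Lambda_0$.

*Step 1: local bounds by exact planar waves.* By Lemma 5.1,
$$u\text{ is }(\zeta_--C_1\epsilon,\ \zeta_++C_1\epsilon,\ C\epsilon)\text{-trapped for }t\ge T-r. \tag{5.2}$$
Use coordinates $x=(x_1,y)$ with $\theta_0=(1,0)$, omitting $y$ if $N=1$. Put $z=x_1-R(T)-c(t-T)$, and consider the region
$$T-r\le t\le T+r+4,\qquad|y|\le2,\qquad z\ge-L-1-4\Lambda_0.$$
There the quantity $|\hat x-\theta_0|+\big||x|-R(t)-z\big|$ is $O(1/T)$ if $N\ge2$ and zero if $N=1$. So it is at most $\epsilon$.

Lemma 2.2 extends (5.2) to this region. The last inequality in (3.2) converts the amplitude error into a shift. We obtain
$$W_-:=U(z-\xi_-)\le u\le W_+:=U(z-\xi_+),\qquad\xi_\pm=\zeta_\pm\pm C_L\epsilon, \tag{5.3}$$
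where $C_L\epsilon\le1$ for small $\kappa$. Both $W_\pm$ solve (1.1).

*Step 2: an interior gain.* On
$$\mathcal Q_0=\{T+\tfrac12\le t\le T+1,\ |y|\le1,\ -2\le z-\xi_-\le-1\}$$
we have $W_+-W_-\ge2c_1\delta$ for a fixed $c_1>0$. So one of $u-W_-$ and $W_+-u$ is at least $c_1\delta$ on half of $\mathcal Q_0$. Call these the lower and upper cases. Let $v$ be that difference, $W$ the corresponding wave, and $\tilde z=z-\xi_\pm$ its argument.

The set $\mathcal Q_0$ is compactly contained in
$$\mathcal Q=\{T<t<T+r+4,\ |y|<2,\ -L-1<\tilde z<-\ell/2\}.$$
In $\mathcal Q$, the wave $W$ is bounded in $C^2$ and $W\ge2w_0:=U(-\ell/2)$. By (5.3) at time $t-r$, the delayed term in the equation for $v$ is nonnegative. On the open set $\{v<w_0\}$ we have $u>w_0$, and therefore
$$v_t\ge\operatorname{div}(mu^{m-1}\nabla v)+m(m-1)u^{m-2}\nabla W\cdot\nabla v-Cv.$$
Replace $u$ by $\max\{u,w_0\}$ in the coefficients. Then $\min\{v,w_0/2\}$ is a nonnegative weak supersolution, in all of $\mathcal Q$, of a uniformly parabolic equation with bounded coefficients.

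The weak Harnack inequality [14] bounds the $L^1$ norm of such a supersolution on a compact subcylinder by a constant times its infimum on any strictly later compact subcylinder. Applied in the variables $(t,\tilde z,y)$, it gives $v\ge c_2(L)\delta$ on
$$\mathcal Q_1=\{T+2\le t\le T+r+3,\ |y|\le1,\ -L\le\tilde z\le-\ell\}.$$
So for every sufficiently small $\nu$, depending on $L$ but not on $\kappa$, we have on $\mathcal Q_1$
$$u\ge U(\tilde z-\nu\delta)\ \text{ (lower case)},\qquad u\le U(\tilde z+\nu\delta)\ \text{ (upper case)}. \tag{5.4}$$

*Step 3: carrying the gain to the free boundary.* Let $t_1\in[T+3,T+r+3]$ and $t_0=t_1-6\ell/c\ge T+2$. Consider the fixed cylinder in which $t_0\le t\le t_1$, $|y|\le1$, and $x_1$ ranges over the interval where $\tilde z|_{t=t_0}\in[-\ell,1]$. In it, $\tilde z\ge-7\ell$. Put
$$\eta=-\tilde z-\ell+\tfrac c2(t-t_0)-|y|^2,\qquad Z=\tilde z-\iota\eta,$$
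with $\iota=\nu\delta$ in the lower case and $\iota=-\nu\delta$ in the upper case. For small $\nu$ we have $Z\ge-8\ell$, and
$$\mathcal P[Z]=\iota\big(\tfrac32c+2g+2(N-1)a\big)+O(\iota^2).$$
By (5.1), this has the sign of $-\iota$.

If $r>0$, then $B(Z+h)=0$. So $U(Z)$ is a subsolution (lower case) or a supersolution (upper case) of $u_t=\Delta u^m-d(u)$. Our solution $u$ is always a supersolution of this equation. In the upper case it is a solution in the cylinder, since $\bar u\le U(\tilde z+h)=0$. If $r=0$, we use (1.1) itself.

On the bottom of the cylinder, on its right face, and on $|y|=1$, we have $\eta\le0$. There (5.3) orders $u$ and $U(Z)$. On the left face we have $\tilde z\in[-7\ell,-\ell]$ and $\eta\le9\ell\le1$. There (5.4) orders them. By comparison they are ordered throughout.

At $t=t_1$ and $y=0$ we have $\eta=2\ell-\tilde z\ge\ell$ for $\tilde z\le\ell$. Combining this with (5.3) and (5.4), we get
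$$u\ge U(\tilde z-\ell\nu\delta),\quad\text{respectively}\quad u\le U(\tilde z+\ell\nu\delta), \tag{5.5}$$
for $y=0$, $\tilde z\ge-L$ and $T+3\le t\le T+r+3$.

*Step 4: conclusion.* Put $\delta'=\ell\nu\delta/2$, and take $\kappa$ so small that $(C_L+C_1+1)\epsilon\le\delta'$. We treat the lower case; the upper case is symmetric.

On the ray, use (5.5) where $\tilde z\ge-L$. Where $\tilde z\le-L$, use (5.2) and $|U'|\le Ce^{-\lambda L/2}$. This shows that on $[T+3,T+r+3]$ the solution is
$$(\zeta_-+\delta',\ \zeta_++C_1\epsilon,\ \epsilon')\text{-trapped},\qquad\epsilon'=C_2\big(\epsilon+e^{-\lambda L/2}\delta'\big),$$
where $C_2\ge1$ does not depend on $L$.

Choose $L$ large, and then $\kappa$ small, so that $\epsilon'\le\epsilon_1$ and $C_1\epsilon+2C_1\epsilon'\le\delta'/2$. By Lemma 5.1, $u$ is trapped on $[T+\tau-r,T+\tau]$ with width at most
$$\delta-\delta'/2=\varrho\delta,\qquad \varrho:=1-\ell\nu/4.$$
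The amplitude error is at most $C_1\big(\epsilon'e^{-\omega(\tau-2r-3)}+E(T)\big)$. For large $\tau$, this is at most $\kappa\delta/2\le\kappa\varrho\delta$. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $\tilde E=E$ if $N\ge2$. If $N=1$, let $\tilde E(t)=e^{-\omega't}$, where $0<\omega'\le\omega$ and $e^{-\omega'\tau}\ge\varrho$. For large $T_*$ put
$$T_n=T_*+n\tau,\qquad\delta_n=2\Lambda_0\,\tilde E(T_n)/\tilde E(T_*).$$
Then $\delta_{n+1}\ge\varrho\delta_n$ and $\kappa\delta_n\ge4C_1E(T_n)$. Corollary 4.3 gives $\mathbf P(T_*,\delta_0)$. Proposition 5.2 then gives $\mathbf P(T_n,\delta_n)$ for every $n$ and every ray.

By Lemmas 2.1 and 2.2, for large $t$ the positivity set is $\{|x|<\Gamma(t,\hat x)\}$, and $\Gamma(t,\cdot)$ is $2R_0$-Lipschitz.

By Lemma 5.1, for all $t\ge T_n$ the solution is $(\zeta^n_-,\zeta^n_+,C\delta_n)$-trapped, with $\zeta_+^n-\zeta_-^n\le C\delta_n$. In particular,
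$$\Gamma(t,\theta_0)-R(t)\in[\zeta_-^n,\zeta_+^n]\qquad\text{for all }t\ge T_n.$$
So $\Gamma(t,\theta_0)-R(t)$ has a limit $s(\theta_0)$, which lies in each of these intervals. The function $s$ is $2R_0$-Lipschitz. Taking $T_n\le t\le T_{n+1}$ gives (1.3) and the estimate for $\Gamma$.

For density, let $\sigma\in C^2(\mathbb S^{N-1})$ and take
$$u_0(t,x)=U\big(\vartheta(|x|)(|x|-\sigma(\hat x))-R(T+t)\big).$$
Apply Proposition 4.2, with $\epsilon=CE(T)$, to $u(\cdot-T,\cdot)$. Since $R(T+t)-R(t)\to cT$, we get $|s-\sigma-cT|\le C_\sigma E(T)$. The right side tends to $0$ as $T\to\infty$. ∎

*Proof of Theorem 2.* In the proof of Lemma 2.1, all translates of one bump $v$ that lie far enough to the left are below $u$ on $[0,r]$. Hence $u\to K$ uniformly on every left half-line.

In Section 4 take $Y=x-ct-\sigma-M\int q$ with $\sigma\in\mathbb R$. Then $\alpha=0$, $Y_x=1$ and $Y_{xx}=0$, so Lemma 4.1 holds with an empty core. Proposition 4.2 and Corollary 4.3 follow with $x$ in place of $|x|$.

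Define trapping on the whole line. Lemma 5.1 is then immediate from Proposition 4.2, and Lemma 2.2 is not needed. Proposition 5.2 and the iteration above apply unchanged. ∎

## 7. Proof of Theorem 3

The idea is to place a tall, thin peak of $b$ at a level that a profile can graze. A transversal crossing barely feels the peak, whereas a tangency feels it strongly.

In this section $c$ is a shooting parameter and $h=cr$. We seek $\phi$, vanishing for $\xi\le0$, with
$$P:=(\phi^m)'=c\phi+\int_0^\xi(\phi-f),\qquad f(\xi)=b(\phi(\xi-h)). \tag{7.1}$$

On $[0,h]$ we have $f=0$. There is a unique solution that is positive on $(0,h]$, and it depends continuously on $c$ [16, Lemmas 3.1 and 3.4]. Beyond $h$, continue it by steps for as long as it is positive. This is a regular ODE problem, so the solution depends continuously, in $C^1_{\rm loc}$, on $c$ and on $f\in L^1_{\rm loc}$. When $f\ge0$, (7.1) bounds $\phi$ above on bounded intervals, independently of $f$.

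On $[0,h]$ we have $P\ge c\phi$. Fix $c_0$ with $c_0^2r>m/(m-1)$. For $c\ge c_0$, the solution increases on $[0,h]$ and crosses the level $1$ at a point
$$\xi_c\le\frac m{(m-1)c}<h.$$

**Step 1: a model family.** Let $\phi_c^0$ solve the first equation in (7.1) with
$$f(\xi)=p\,\phi(\xi-h)\,\mathbf 1_{[h,h+\xi_c]}(\xi).$$
By (7.1), we can fix $p>1$ so large that $\phi^0_{c_0}$ returns to zero. For large $c$ we have $p\xi_c<c$, and then $\phi_c^0$ is increasing.

Suppose $\phi^0_c$ is not strictly increasing. We use the equation
$$P'=\frac{cP}{m\phi^{m-1}}+\phi-f.$$
Beyond $h+\xi_c$ it gives $P'>0$ whenever $P\ge0$. So the first positive zero of $P$ lies in $(h,h+\xi_c)$, and $\phi-f\le0$ there. On this interval $f'>0$, so $\phi-f$ strictly decreases wherever $P\le0$. Hence $P<0$ from that zero up to and including $h+\xi_c$, as long as the solution exists.

There is therefore at most one further critical point. If it exists, it is a nondegenerate minimum at some $\xi_c^*>h+\xi_c$, after which $\phi^0_c$ increases to infinity. By (7.1), it does exist if $\phi_c^0\ge1$ on $[\xi_c,\infty)$.

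Consider the sets
$$\mathcal O=\{c\ge c_0:\phi_c^0<1\text{ somewhere after }\xi_c\},\qquad\mathcal O'=\{c\ge c_0:\phi_c^0>1\text{ on }(\xi_c,\infty)\}.$$
They are disjoint and, by the description above, relatively open. The first contains $c_0$, and the second contains all large $c$. Put $c_-=\sup\mathcal O$ and $c_+=\inf\big(\mathcal O'\cap(c_-,\infty)\big)$. For $c\in[c_-,c_+]$ the minimum exists and equals $1$.

Choose $c_1\in\mathcal O$ close to $c_-$, and $c_3\in\mathcal O'$ slightly above $c_+$. For $c\in[c_1,c_3]$ the point $\xi_c^*$ persists and is continuous in $c$, and
$$\phi_c^0(\xi_c^*)>\tfrac34,\qquad\phi^0_{c_1}(\xi^*_{c_1})<1<\phi^0_{c_3}(\xi^*_{c_3}),$$
$$D_c:=\{\xi>\xi_c:\phi^0_c\le1\}\subset(\xi_c^*-h/4,\ \xi_c^*+h/4).$$

Let $b_\infty(u)=pu\,\mathbf 1_{\{u\le1\}}$. For every $c\in[c_1,c_3]$, the function $\phi_c^0$ solves (7.1) with $b=b_\infty$ up to $\xi_c^*+h/2$. For $c=c_3$ it does so for all $\xi$.

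For $c=c_1$, add the forcing $p\phi^0_{c_1}(\xi-h)$ on $D_{c_1}+h$, and call the resulting solution $\phi^1$. As $c_1\to c_-$ we have $|D_{c_1}|\to0$. So we may assume that $\phi^1$ has positive derivative on $(\xi_{c_1}^*,\xi^*_{c_1}+2h]$, and hence increases to infinity. Then $\phi^1$ solves (7.1) with $b=b_\infty$ for all $\xi$. It meets the level $1$ exactly three times, each time transversally.

**Step 2: the birth function.** For large $n$ choose a smooth $b_n$, positive on $(0,\infty)$ and with $b_n(0)=0$, such that:

* $b_n'>0$ on $[0,1)$ and $b_n'<0$ on $(1,\infty)$;
* $u<b_n(u)\le b_n'(0)u$ on $(0,1]$;
* $|b_n-b_\infty|\le1/n$ where $|u-1|\ge1/n$;
* $b_n\le2n^{3/4}$ everywhere, and $b_n\ge n^{3/4}$ where $|u-1|\le1/(2n)$.

For instance, take $b_n=pu+(1-e^{-n^3u})/n$ on $[0,1-1/n]$ and continue with a smooth peak. This $b_n$ is unimodal in the sense of Section 1, with equilibrium $K\in(1,1+1/n)$. Let $\phi_{c,n}$ be the corresponding solution of (7.1).

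At a transversal crossing of the level $1$, the condition $|\phi-1|\le1/n$ holds on an interval of length $O(1/n)$. The peak then contributes only $O(n^{-1/4})$ to $f$ in $L^1$. Induction over the steps therefore gives the following limits in $C^1$ as $n\to\infty$:

* $\phi_{c,n}\to\phi_c^0$ on $[h,\xi_c^*+h/2]$, uniformly for $c\in[c_1,c_3]$;
* $\phi_{c_1,n}\to\phi^1$ and $\phi_{c_3,n}\to\phi_{c_3}^0$ on compact subsets of $[h,\infty)$.

Once $\phi_{c,n}$ exceeds $2$ and has positive derivative on an interval of length $h$, it increases to infinity. Thus, for large $n$,
$$\phi_{c_1,n}\text{ and }\phi_{c_3,n}\text{ stay above }\tfrac12\text{ after first reaching }1\text{, and tend to }\infty. \tag{7.2}$$

**Step 3: a grazing speed.** Fix $\eta_0>0$ with $\eta_0<h/2$ and $\xi_c^*-2\eta_0>h+\xi_c$ for all $c\in[c_1,c_3]$. Let $I_c=[\xi_c^*-\eta_0,\xi_c^*+\eta_0]$.

For large $n$, the intermediate value theorem gives $c_2=c_2(n)\in(c_1,c_3)$ with $\min_{I_{c_2}}\phi_{c_2,n}=1$. The minimum is attained near the centre of $I_{c_2}$.

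On $I_{c_2}$ the delayed value $\phi_{c_2,n}(\xi-h)$ exceeds $1$ by a fixed amount. So $f\le1/n$ there, and $\phi_{c_2,n}''$ is bounded independently of $n$. Consequently $|\phi_{c_2,n}-1|\le1/(2n)$ on an interval of length at least $C^{-1}n^{-1/2}$. One delay later, this interval contributes at least $C^{-1}n^{1/4}$ to $\int f$.

If the solution stayed positive up to $\xi_{c_2}^*+2h+1$, then (7.1) would give $(\phi^m)'\le C-C^{-1}n^{1/4}$ on the last unit interval. This is impossible for large $n$. Hence
$$\phi_{c_2,n}\text{ returns to zero, and until then is bounded independently of }n. \tag{7.3}$$

**Step 4: shooting.** Fix a large $n$. Put $K_2=3n^{3/4}$ and choose $0<K_1<\min\{\frac12,b_n(K_2)\}$. Then
$$K_1<b_n<K_2\quad\text{on }[K_1,K_2].$$
For every $c\in[c_1,c_3]$ we have $K_1<\phi_{c,n}<K_2$ on $[\xi_c,\xi_c+h]$.

If the solution later leaves $(K_1,K_2)$, its first exit is transversal. Indeed, at a tangential first contact we would have
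$$(\phi^m)''=\phi-b_n(\phi(\xi-h)).$$
This is positive at the level $K_2$ and negative at the level $K_1$, which is the wrong sign in each case.

So the speeds with first exit through $K_2$, and those with first exit through $K_1$, form disjoint relatively open subsets of $[c_1,c_3]$. By (7.2), the first set contains $c_1$ and $c_3$. By (7.3), the second contains $c_2$. By connectedness, there are $c'\in(c_1,c_2)$ and $c''\in(c_2,c_3)$ that belong to neither.

For these two speeds the solution is global and stays in $(K_1,K_2)$ after $\xi_c$. It increases on $[0,h]$, and $\phi(h)>1+1/n>K$. Both solutions are therefore sharp semi-wavefronts, and $c'<c''$. ∎
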